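\documentclass[a4paper,10pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\hh}{\mathbb{H}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\OO}{\Omega}
\newcommand{\ui}{\imath}
\newcommand{\mc}{\mathcal}
\newcommand{\wh}{\widehat}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}

\title{\bf The Riemann mapping problem\\ for quaternionic slice regular functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

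\begin{document}
\maketitle

\begin{abstract}
The quaternionic Riemann mapping problem asks which domains are bijective slice regular images of the unit ball, and in how many ways. Answers were known for axially symmetric targets. The present work treats arbitrary targets. A Uniqueness Theorem shows that the map is always determined by its image and the classical normalization at the origin. A Rigidity Theorem shows that the image alone determines the map, up to a real M\"obius transformation, unless its boundary lies in two round spheres or, after a conformal transformation, in two quadrics. Among bounded domains with $C^1$ boundary, the exceptions are exactly the balls and the inverted exteriors of ellipsoids with semi-axes $a>b=b>c$. A similar result holds for proper maps. None of these theorems assumes any boundary regularity of the maps. As for existence, the boundary of an image must contain uncountably many round $2$-spheres, unless the image is the complement of a circular arc. An Existence Theorem then reduces the smooth problem to moment conditions.
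\end{abstract}

\tableofcontents

\section{Introduction}

The goal of this work is a Riemann mapping theory for the slice regular functions of Gentili and Struppa~\cite{advances}, with no symmetry hypothesis on the target.

For a long time, slice regularity was studied on domains that are symmetric about the real axis, because of the extension results of~\cite{extension}. Non-symmetric domains were addressed in~\cite{dourensabadini,local} and by Ghiloni and Stoppato in~\cite{beyond}. The last article shows that the local theory holds on every \emph{speared} domain, that is, whenever each point can be joined to the real axis within its half-slice. Non-symmetric domains also arise as images. If $f$ is injective and slice regular on the unit ball $\B$, then $\OO=f(\B)$ need not have an axis of symmetry. It is pierced instead by the curve $f(\B\cap\rr)$, which we call the \emph{spear} of $f$. We call $f$ a \emph{parametrization} of $\OO$. Which domains have a parametrization? Does a domain remember its spear?

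To our knowledge, only symmetric targets have been treated. A proper symmetric domain with simply connected slices has a slice preserving parametrization, induced by the classical Riemann map~\cite{gal,galsabadini}. The parametrizations of $\B$ itself are the regular M\"obius transformations~\cite{moebius}. The classical uniqueness proof is unavailable, because $f^{-1}\circ g$ is usually not slice regular.

Our main result is the Rigidity Theorem~\ref{thm:rigidity}. Two parametrizations of $\OO$ differ by a real M\"obius transformation, unless $\partial\OO$ lies in two round $3$-spheres or, after a conformal transformation, in two quadrics. In the latter case $\OO$ belongs to one of three explicit families and it has exactly two spears, which lie on the same conic. Corollary~\ref{cor:smooth} finds all bounded exceptions with $C^1$ boundary. The Uniqueness Theorem~\ref{thm:uniqueness}, for normalized maps, has no exceptions. Theorem~\ref{thm:proper} concerns proper maps, in the spirit of Alexander's theorem~\cite{alexander}.

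On the existence side, Theorem~\ref{thm:obstruction} gives an obstruction valid for all domains and Theorem~\ref{thm:existence} gives a criterion for smooth ones. For instance, a solid ellipsoid has a parametrization if, and only if, three of its semi-axes are equal. Two points remain open. The criterion of Theorem~\ref{thm:existence} is proven necessary only for maps that are diffeomorphisms up to the boundary. Moreover, we do not list the non-smooth exceptions whose boundary lies in two spheres.

The new approach replaces $f^{-1}\circ g$ with an algebraic curve in the bidisk, a distinguished variety in the sense of~\cite{agler}. A square root that branches along this curve changes sign on a region of the torus. This forces the boundary spheres of $f$ and those of $g$ to be pairwise cospherical, and classical line geometry does the rest. Some ingredients are borrowed. The function $Q(F-x)$ below was used in~\cite{picard} to study omitted values. The null curve $\wh F$ is a form of the twistor transform of~\cite{twistor}. The Existence Theorem rests on the work of Wermer~\cite{wermer} and of Harvey and Lawson~\cite{harveylawson}.

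The material is arranged as follows.

Section~\ref{sec:preliminaries} describes a slice regular function as a holomorphic family of round spheres and recalls the light cone model of conformal geometry.

Section~\ref{sec:proper} studies proper slice regular functions and their boundary spheres.

Section~\ref{sec:correspondence} constructs the algebraic curve. It proves the Uniqueness Theorem and the cosphericity of boundary spheres.

Section~\ref{sec:rigidity} proves the theorem on proper maps and the Rigidity Theorem.

Section~\ref{sec:study} provides examples of exceptional domains, classifies the smooth ones and addresses existence.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Stem functions and spheres}

Let $\s=\{I\in\hh\,|\,I^2=-1\}$, let $\cc=\rr+\ui\rr$ and let $\D\subset\cc$ be the unit disk. The basis $1,i,j,k$ identifies $\hh_\cc=\hh+\ui\hh$ with $\cc^4$. For $Z=Z_1+\ui Z_2\in\hh_\cc$ and $I\in\s$, we set $\bar Z=Z_1-\ui Z_2$ and $\phi_I(Z)=Z_1+IZ_2$. A function $f:\B\to\hh$ is \emph{slice regular} if, and only if, there is a holomorphic $F:\D\to\hh_\cc$ with
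\[F(\bar z)=\overline{F(z)},\qquad f\circ\phi_I=\phi_I\circ F\quad\text{for all }I\in\s\,.\]
The map $F$ is the \emph{stem function} of $f$, see~\cite{perotti}. The stem functions of $f,g$ will always be denoted by $F,G$. A finite Blaschke product with real coefficients acts on $\B$ as a slice preserving function. If its degree is one, we call it a \emph{real M\"obius transformation}.

We extend the scalar product of $\hh$ to a $\cc$-bilinear product on $\hh_\cc$ and set
\[Q(Z):=Z\cdot Z=|Z_1|^2-|Z_2|^2+2\ui\,Z_1\cdot Z_2\,,\qquad S(Z):=\{\phi_I(Z)\,|\,I\in\s\}\,.\]
The set $S(Z)=S(\bar Z)$ is the round $2$-sphere of center $Z_1$ and radius $|Z_2|$ in the hyperplane $Z_1+Z_2^\perp$. It is a point if $Z\in\hh$. Thus $f$ is injective if, and only if, $F(z)\notin\hh$ for $z\notin\rr$ and the sets $S(F(z))$ with $\im z\geq0$ are pairwise disjoint.

\begin{lemma}\label{lem:Q}
Let $Z,Z'\in\hh_\cc$ and $x\in\hh$.
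\begin{enumerate}
\item $Q(Z-Z')=0$ if, and only if, $\phi_I(Z)=\phi_I(Z')$ for some $I\in\s$.
\item $|Q(Z-x)|$ is the product of the least and the greatest distance from $x$ to a point of $S(Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two quaternions $X_1,X_2$ are orthogonal and have the same modulus if, and only if, $X_1=-IX_2$ for some $I\in\s$. This proves {\it 1.} For {\it 2.}, set $R=|Z_2|$ and write $x-Z_1=y+h$, with $h$ parallel and $y$ orthogonal to $Z_2$. Then
\[|Q(Z-x)|^2=(|y|^2+|h|^2-R^2)^2+4|h|^2R^2=\big((|y|-R)^2+|h|^2\big)\big((|y|+R)^2+|h|^2\big)\,.\qedhere\]
\end{proof}

The next lemma is akin to the elliptical range theorem for $2\times2$ matrices.

\begin{lemma}\label{lem:ellipse}
Assume $S(Z)\cap S(Z')=\emptyset$ and let $\lambda^2=Q(Z'-Z)\,Q(Z'-\bar Z)$. Then $\lambda\neq0$ and
\[\re\big(\lambda^{-1}Q(Z'-x)\big)\neq0\qquad\text{for all }x\in S(Z)\,.\]
\end{lemma}

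\begin{proof}
By Lemma~\ref{lem:Q}, $\lambda\neq0$ and the set $\mc E=\{Q(Z'-x)\,|\,x\in S(Z)\}$ omits $0$. Set $X=Z'-Z_1$. For $x=\phi_I(Z)$, we have $Q(Z'-x)=A+B\cdot I$, where
\[A=Q(X)+|Z_2|^2,\qquad B=-2\big(X\cdot(iZ_2),\,X\cdot(jZ_2),\,X\cdot(kZ_2)\big)\in\cc^3\,.\]
Write $B=e^{\ui\varphi}(B_1+\ui B_2)$ with orthogonal $B_1,B_2\in\rr^3$. We see that $\mc E$ is a filled ellipse, possibly degenerate, with foci $A\pm\sqrt{B\cdot B}$. Since $B\cdot B=4|Z_2|^2Q(X)-4(X\cdot Z_2)^2$, the product of the foci is
\[\big(Q(X)-|Z_2|^2\big)^2+4(X\cdot Z_2)^2=\lambda^2\,.\]
Hence $\lambda^{-1}\mc E$ has foci of the form $\mu,\mu^{-1}$. As it omits $0$, its major axis is shorter than $|\mu|+|\mu|^{-1}$. For every $y\in\rr$,
\[|\ui y-\mu|+|\ui y-\mu^{-1}|=|\ui y-\mu|+|\ui y+\bar\mu^{-1}|\geq|\mu+\bar\mu^{-1}|=|\mu|+|\mu|^{-1}\,.\]
Therefore $\ui y\notin\lambda^{-1}\mc E$.
\end{proof}

\subsection{The light cone}

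Let $V=\rr\oplus\hh\oplus\rr$, endowed with the form of signature $(5,1)$
\[\langle(\alpha,x,\beta),(\alpha',x',\beta')\rangle=x\cdot x'-\tfrac12(\alpha\beta'+\alpha'\beta)\,,\]
which we extend bilinearly to $V_\cc$. For $Z\in\hh_\cc$, the vector $\wh Z:=(1,Z,Q(Z))$ is null and
\[\langle\wh Z,\wh{Z'}\rangle=-\tfrac12Q(Z-Z')\,.\]
The real null lines are spanned by the vectors $\wh x$ with $x\in\hh$ and by $\wh\infty:=(0,0,1)$. The conformal transformations of $\hh\cup\{\infty\}$ are induced by the isometries of $V$.

If $Z\notin\hh$, then $L(Z):=\mathrm{span}_\rr(\re\wh Z,\im\wh Z)$ is a positive definite plane. We have $S(Z)=\{x\,|\,\wh x\perp L(Z)\}$, and the vectors $\wh x$ with $x\in S(Z)$ span $L(Z)^\perp$. If $\langle p,p\rangle>0$, the set $\{x\,|\,\wh x\perp p\}$ is a round $3$-sphere or a hyperplane, which we call a \emph{hypersphere}. A \emph{cyclide} is the zero set of a nonzero polynomial $x\mapsto q(\wh x)$, where $q$ is a quadratic form on $V$. Hyperspheres and quadrics are cyclides.

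For a nonconstant stem function $F$, we write $\wh F(z):=\wh{F(z)}$ and let $W_F\subseteq V$ be the span of $\wh F((-1,1))$. It is a Lorentzian subspace of dimension at least $3$, and $\wh F(\D)$ spans its complexification.

\begin{definition}
A \emph{parametrization} of a domain $\OO\subseteq\hh$ is a slice regular bijection $f:\B\to\OO$. Its \emph{spear} is the curve $f((-1,1))$. Two parametrizations $f,g$ are \emph{equivalent} if $g=f\circ m$ for a real M\"obius transformation $m$.
\end{definition}

By invariance of domain, a parametrization is a homeomorphism.

\begin{remark}\label{rmk:conformal}
Let $\Phi$ be a conformal transformation. By applying the corresponding isometry to $\wh F$ and dividing by the first coordinate, we obtain a meromorphic stem function whose spheres are the $\Phi(S(F(z)))$. If $f$ parametrizes $\OO$ and $\infty\notin\Phi(\OO)$, this stem function is holomorphic and induces a parametrization of $\Phi(\OO)$. Its spear is the image of the spear of $f$.
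\end{remark}

\section{Proper slice regular functions}\label{sec:proper}

In this section, $\OO\subseteq\hh$ is a domain and $g:\B\to\OO$ is a proper slice regular map. For $x\in\hh$, we set $h_x:=Q(G-x)$. By Lemma~\ref{lem:Q}, $h_x(w)=0$ if, and only if, $x\in S(G(w))$. Zeros are counted with multiplicity.

\begin{lemma}\label{lem:degree}
The number $N$ of zeros of $h_x$ is finite, positive and independent of $x\in\OO$. If $g$ is injective, then $N=2$.
\end{lemma}

\begin{proof}
When $x$ ranges in a compact subset of $\OO$, the zeros of $h_x$ stay in a compact subset of $\D$. By Rouch\'e's theorem, their number is locally constant, whence constant. Take $t\in(-1,1)$ with $G'(t)\neq0$ and let $x=G(t)$. Then $h_x(w)=|G'(t)|^2(w-t)^2+\ldots$ If $g$ is injective, $h_x$ has no other zeros.
\end{proof}

We call $w\in\partial\D$ \emph{good} for $G$ if $G$ has a finite radial limit $G(w)$ there. In that case $\bar w$ is good too and, by properness, $S(G(w))\subseteq\partial\OO$. We call $S(G(w))$ a \emph{boundary sphere} of $g$.

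\begin{proposition}\label{prop:boundary}
\begin{enumerate}
\item The components of $G$ are quotients of bounded holomorphic functions. Thus almost every $w\in\partial\D$ is good. Moreover, a polynomial that vanishes at $G(w)$ for all $w$ in a subset of $\partial\D$ of positive measure vanishes on $G(\D)$.
\item If a closed set $\mc Z\subseteq\hh$ contains $S(G(w))$ for almost every $w\in\partial\D$, then $\partial\OO\subseteq\mc Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $d^-_x(w)$ and $d^+_x(w)$ be the least and the greatest distance from $x$ to $S(G(w))$, so that $|h_x|=d^-_xd^+_x$. For $x\in\OO$, let $B_x$ be the Blaschke product with the same zeros as $h_x$. By properness, $d^-_x$ is bounded away from $0$ near $\partial\D$. Fix $x_0\in\OO$.

\begin{enumerate}
\item Since $|G-x_0|\leq2d^+_{x_0}$, both $B_{x_0}/h_{x_0}$ and $B_{x_0}G/h_{x_0}$ are bounded. The other statements follow from the theorems of Fatou and of F. and M. Riesz~\cite[Chapter 2]{duren}.

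\item Suppose $y\in\partial\OO\setminus\mc Z$. The triangle inequality gives $|h_{x_0}/h_x|\leq(1+|x-x_0|/d^-_x)^2$. Hence, for $x\in\OO$, the holomorphic function $B_xh_{x_0}/h_x$ is bounded. If $x$ is close to $y$, its boundary values are bounded almost everywhere by a constant $C$ independent of $x$. Thus $|B_xh_{x_0}|\leq C|h_x|$ in $\D$.

As $x\to y$, the $N$ zeros of $B_x$ tend to $\partial\D$, so $|B_x|\to1$ pointwise. We get $|h_{x_0}|\leq C|h_y|$ in $\D$. Now choose $x_n\in\OO$ tending to $y$ and zeros $w_n$ of $h_{x_n}$. Then $|w_n|\to1$ and $d^-_y(w_n)\to0$, while $d^+_y(w_n)/d^+_{x_0}(w_n)$ and $1/d^-_{x_0}(w_n)$ stay bounded. Therefore $h_y(w_n)/h_{x_0}(w_n)\to0$, a contradiction.\qedhere
\end{enumerate}
\end{proof}

\section{The correspondence between two maps}\label{sec:correspondence}

\begin{assumption}
In Sections~\ref{sec:correspondence} and~\ref{sec:rigidity}, $f$ is a parametrization of $\OO$ and $g:\B\to\OO$ is a proper slice regular map. We let $N$ be the number that Lemma~\ref{lem:degree} associates to $g$ and we set
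\[K(z,w):=Q(F(z)-G(w))\,.\]
\end{assumption}

\subsection{An algebraic curve and the Uniqueness Theorem}

For a polynomial $d$ of degree at most $N$, we write $\widetilde d(w):=w^Nd(1/w)$.

\begin{proposition}\label{prop:curve}
We have $K=PE$, where $E$ is holomorphic and zero-free in $\D^2$ and
\[P(z,w)=z^2-\tau(w)z+\beta(w)\,.\]
The following properties hold.
\begin{enumerate}
\item The roots of $P(\cdot,w)$ lie in $\D$ if $w\in\D$. They are conjugate if $w\in(-1,1)$. The function $E$ is positive on $(-1,1)^2$.
\item There are real polynomials $d,n$ of degree at most $N$, with $d$ zero-free in $\overline\D$ and $\widetilde n=n$, such that $\beta=\widetilde d/d$ and $\tau=n/d$. The function $\beta$ is a Blaschke product of degree $N$ with $\beta(\pm1)=1$. The roots of $P(\cdot,w)$ lie in $\partial\D$ if $w\in\partial\D$.
\item If $\delta:=\tau^2-4\beta$ vanishes identically, then $g=f\circ b$ for a real Blaschke product $b$ of degree $N/2$.
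\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:Q}, $K(z,w)=0$ implies $\phi_I(z)=f^{-1}(g(\phi_I(w)))$ for some $I\in\s$. Since $f^{-1}\circ g:\B\to\B$ is continuous and proper, the zeros of $K(\cdot,w)$ stay in a compact subset of $\D$ when $w$ does, and they tend to $\partial\D$ when $w$ does. In particular, their number is constant. For real $w$, Lemma~\ref{lem:degree} applied to $f$ shows that there are two of them, and they are conjugate. Their sum $\tau$ and their product $\beta$ are holomorphic in $w$ and real on $(-1,1)$. This gives the factorization. Since $K$ and $P$ are nonnegative on $(-1,1)^2$, property {\it 1.} follows.

As $|w|\to1$, we have $|\beta|\to1$. Thus $\beta$ is a finite Blaschke product, with the same $N$ zeros as $K(0,\cdot)$. It is nonnegative on $(-1,1)$, whence $\beta(\pm1)=1$ and $\beta=\widetilde d/d$. If $z_1,z_2$ are the roots, then
\[\tau-\beta\bar\tau=z_1(1-|z_2|^2)+z_2(1-|z_1|^2)\longrightarrow0\qquad\text{as }|w|\to1\,.\]
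The bounded function $n:=d\tau$ therefore satisfies $n=w^N\bar n$ almost everywhere on $\partial\D$. Its Fourier coefficients show that it is a polynomial of degree at most $N$ with $\widetilde n=n$. This proves {\it 2.}

If $\delta\equiv0$, then $b:=\tau/2$ satisfies $b^2=\beta$ and is a real Blaschke product. For real $w$, we get $|F(b(w))-G(w)|^2=K(b(w),w)=0$. Hence $G=F\circ b$.
\end{proof}

We can already prove the exact analog of the classical uniqueness statement.

\begin{theorem}[Uniqueness]\label{thm:uniqueness}
Let $f,g$ be injective slice regular functions on $\B$ with $f(\B)=g(\B)$. If $f(0)=g(0)$ and if $G'(0)=c\,F'(0)$ for some $c>0$, then $f=g$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:degree}, $N=2$ and $F'(0)\neq0$. We have $K=|F'(0)|^2(z-cw)^2$ up to terms of order three, whence $P=(z-cw)^2$ up to such terms. It follows that $\delta(w)=O(w^3)$. The numerator $n^2-4d\widetilde d$ of $\delta$ has the palindromic form $c_0+c_1w+c_2w^2+c_1w^3+c_0w^4$, so it vanishes identically. Thus $g=f\circ m$ for a real M\"obius transformation $m$ with $m(0)=0$ and $m'(0)>0$, which is the identity.
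\end{proof}

\subsection{Cospherical boundary spheres}

Assume now $\delta\not\equiv0$. For $s\in(0,\pi)$, let $z_1,z_2\in\partial\D$ be the roots of $P(\cdot,e^{\ui s})$. We define
\begin{align*}
\mc X&:=\{s\in(0,\pi)\,|\,\re z_1=\re z_2\}\,,\\
\mc A&:=\{(t,s)\in(0,\pi)^2\,|\,\cos t\text{ lies strictly between }\re z_1\text{ and }\re z_2\}\,.
\end{align*}
The set $\mc A$ is open and it projects onto $(0,\pi)\setminus\mc X$.

\begin{lemma}\label{lem:X}
The set $\mc X$ is finite. If $g$ is injective, $\mc X$ has at most one element.
\end{lemma}

\begin{proof}
If $s\in\mc X$, then $\beta(e^{\ui s})=1$ or $\delta(e^{\ui s})=0$, and each equation has finitely many solutions. Let $N=2$. The first equation is only solved by $w=\pm1$. On $\partial\D$, we have $\delta/\beta=(z_1-z_2)^2/(z_1z_2)\leq0$, so the zeros of $\delta$ there have even order. The function $\delta$ has at most four zeros in $\cc$, and they are symmetric under conjugation. Hence at most one lies in the open upper semicircle.
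\end{proof}

We set $L_t:=L(F(e^{\ui t}))$ and $L'_s:=L(G(e^{\ui s}))$ whenever these planes are defined. The next result is the key to rigidity.

\begin{theorem}[Cosphericity]\label{thm:cospherical}
For almost every $(t,s)\in\mc A$, neither $F(e^{\ui t})$ nor $G(e^{\ui s})$ belongs to $\hh$, and $L_t\cap L'_s\neq\{0\}$. In other words, the two boundary spheres are nondegenerate and lie in a common hypersphere.
\end{theorem}

\begin{proof}
The function $\Pi(z,w):=P(z,w)P(\bar z,w)$ is zero-free on the faces $T_1:=\partial\D\times\D$ and $T_2:=\D\times\partial\D$. Let $\varpi_1$ be its continuous square root on $T_1$ that is positive for real $w$. Let $\varpi_2$ be its continuous square root on $T_2$ that equals $P$ for real $z$. Both are invariant under $z\mapsto\bar z$. Both extend continuously to the points of the torus $\partial\D\times\partial\D$ where $\Pi\neq0$. There, $\varepsilon:=\varpi_1/\varpi_2$ is a locally constant sign.

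\emph{Step 1: $\varepsilon(e^{\ui t},e^{\ui s})=-1$ for all $(t,s)\in\mc A$.} Let $w_0=e^{\ui s}$. After moving $s$ slightly, we may assume $P(1,w_0)\neq0$. Both $\varpi_1(1,w_0)$ and $\varpi_2(1,w_0)$ equal $P(1,w_0)$, so $\varepsilon(1,w_0)=1$. As $z$ runs along the circle from $1$ to $e^{\ui t}$, the function $\Pi(z,w_0)$ vanishes at exactly one point $z_0$. One of $z_0,\bar z_0$ is a simple root of $P(\cdot,w_0)$ and the other is not a root. Up to conjugating the path, $z_0$ is the root.

Let $z_1(w)$ be its holomorphic continuation and set $\zeta:=-\ui\log(z/z_1(w))$. Near $(z_0,w_0)$, the function $\Pi$ is the product of $\zeta$ and a continuous zero-free function. By Proposition~\ref{prop:curve}, $\zeta$ is real on the torus, $\im\zeta<0$ on $T_1$ and $\im\zeta>0$ on $T_2$. Thus $\varpi_1$ continues $\sqrt\zeta$ through the lower half-plane and $\varpi_2$ continues it through the upper one. Their ratio changes sign when $\zeta$ does, that is, when $z$ crosses $z_0$.

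\emph{Step 2: two inequalities.} Let $e$ be the holomorphic square root of $E$ that is positive on $(-1,1)^2$. If $z$ is good for $F$ and $w\in\D$, then $S(F(z))\subseteq\partial\OO$ is disjoint from $S(G(w))\subset\OO$. Hence $K(z,w)\neq0$, and $e$ extends continuously to $\{rz\,|\,0\leq r\leq1\}\times\D$. A similar extension exists when $z\in\D$ and $w$ is good for $G$. At these points of $T_1$ and $T_2$, respectively, we set
\[\lambda_l(z,w):=e(z,w)\,e(\bar z,w)\,\varpi_l(z,w)\qquad(l=1,2)\,,\]
so that $\lambda_l^2=K(z,w)K(\bar z,w)$. We claim that
\begin{equation}\label{eq:positive}
\re\big(\lambda_l(z,w)^{-1}\,Q(G(w)-\phi_I(F(z)))\big)>0\qquad\text{for all }I\in\s\,.
\end{equation}
By Lemma~\ref{lem:ellipse}, the left-hand side never vanishes. It is continuous in $I$ and in the variable that ranges in $\D$, so it suffices to check its sign when that variable is real. If $l=1$ and $w$ is real, both $\lambda_1=|e|^2\varpi_1$ and the value of $Q$ are positive. If $l=2$ and $z$ is real, both $\lambda_2$ and the value of $Q$ equal $K(z,w)$. This proves the claim.

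\emph{Step 3: conclusion.} For almost every $(t,s)\in\mc A$, the points $z=e^{\ui t}$ and $w=e^{\ui s}$ are good and $K(z,w)K(\bar z,w)\neq0$. This follows from part {\it 1.} of Proposition~\ref{prop:boundary} and from Fubini's theorem. For such a pair, the function
\[(r,\rho)\mapsto E(rz,\rho w)=\frac{Q(F(rz)-G(\rho w))}{P(rz,\rho w)}\]
extends continuously, without zeros, to the closed square $[0,1]^2$. Hence $e(rz,\rho w)$ extends continuously too, and so does $e(r\bar z,\rho w)$. By Step 1, if $\lambda_1(z,\rho w)\to\lambda$ as $\rho\to1$, then $\lambda_2(rz,w)\to-\lambda$ as $r\to1$. Taking both limits in~\eqref{eq:positive}, we find
\begin{equation}\label{eq:imaginary}
\re\big(\lambda^{-1}Q(G(w)-x)\big)=0\qquad\text{for all }x\in S(F(z))\,.
\end{equation}
If $F(z)\in\hh$, then $\lambda=\pm K(z,w)$, which contradicts~\eqref{eq:imaginary}. If $G(w)\in\hh$, then $\lambda$ is real and~\eqref{eq:imaginary} gives $S(F(z))=\{G(w)\}$, which was just excluded. Finally,~\eqref{eq:imaginary} says that the nonzero vector $\re(\lambda^{-1}\wh G(w))\in L'_s$ is orthogonal to $\wh x$ for all $x\in S(F(z))$. These vectors $\wh x$ span $L_t^\perp$, so it belongs to $L_t$.
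\end{proof}

\section{Rigidity}\label{sec:rigidity}

\subsection{Walls and proper maps}

We regard $L_t$ and $L'_s$ as lines in the projective space $\pp(V)$. We use the following classical facts, see~\cite{pottmann}.
\begin{itemize}
\item Lines that meet pairwise are concurrent or coplanar.
\item Two lines of $\pp^3$ meet if, and only if, their Pl\"ucker vectors are orthogonal. A projective line contained in the Klein quadric corresponds to a planar pencil.
\item A smooth plane section of the Klein quadric with real points corresponds to a ruling of a smooth quadric surface. The orthogonal plane corresponds to the other ruling.
\end{itemize}

\begin{proposition}\label{prop:walls}
Assume $\delta\not\equiv0$ and let $J$ be a connected component of $(0,\pi)\setminus\mc X$. One of the following holds.
\begin{enumerate}
\item[(S)] There is $p\in V\setminus\{0\}$ such that $p\in L'_s$ for almost every $s\in J$.
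\item[(R)] $W_F=W_G=:W$ has dimension $4$. There is a nondegenerate quadratic form $q$ on $W$ that vanishes on $\wh F(\D)$ and on $\wh G(\D)$. Almost all $L'_s$ with $s\in J$ belong to one ruling of the quadric $q=0$.
\end{enumerate}
In both cases, almost all spheres $S(G(e^{\ui s}))$ with $s\in J$ lie in one cyclide, called a \emph{wall}. In case (S), the wall is a hypersphere.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:boundary}, a subspace containing $L_t$ for a set of $t$ of positive measure contains $W_F$. In particular, each line occurs only for a null set of $t$. The same is true for $L'_s$ and $W_G$.

We first work in an open rectangle contained in $\mc A$, and let $t,s$ range in its sides. We call $s$ \emph{regular} if $L'_s$ meets almost every $L_t$, and similarly for $t$. By Theorem~\ref{thm:cospherical}, almost all $s$ and $t$ are regular. Let $C_F$ be the space of vectors that belong to almost every $L_t$, and define $C_G$ likewise. These spaces have dimension at most $1$. If $C_G\neq\{0\}$, we are in case (S). We therefore assume $C_G=\{0\}$.

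The spaces $W_F,W_G$ cannot be equal and $3$-dimensional. Indeed, in a nondegenerate $3$-dimensional space, orthogonal null vectors are proportional. Thus $K(z,w)=0$ would imply $\wh F(z)=\wh G(w)$ and $\partial_zK=-2\langle\wh F',\wh F\rangle=0$, whence $\delta\equiv0$.

Suppose $\dim W_F=3$. Then almost no $L'_s$ lies in $W_F$. For almost every $s$, the space $L'_s\cap W_F$ is thus $1$-dimensional and contained in almost every $L_t$, so it equals $C_F$. This contradicts $C_G=\{0\}$. If $\dim W_G=3$, the same argument shows that $L_t\cap W_G$ is a nonzero subspace of $C_G$. Hence both dimensions are at least $4$. Moreover, $C_F=\{0\}$. Indeed, given a nonzero $p\in C_F$, we could pick a regular $s$ with $p\notin L'_s$ and obtain $W_F\subseteq L'_s+\rr p$.

Thus, even after discarding a null set, the lines $L'_s$ are neither concurrent nor coplanar. We can choose regular $s,s'$ such that $L'_s,L'_{s'}$ are skew. Almost every $L_t$ meets both, so $W_F\subseteq L'_s+L'_{s'}\subseteq W_G$. By symmetry, $W_F=W_G=W$ has dimension $4$.

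Let $\Lambda_F\subseteq\bigwedge^2W$ be the smallest subspace containing the Pl\"ucker vector of almost every $L_t$, and define $\Lambda_G$ likewise. These subspaces are orthogonal. No set of lines $L_t$ or $L'_s$ of positive measure lies in a planar pencil, so each subspace has dimension at least $3$. Hence both have dimension $3$. For the same reason, $\pp(\Lambda_G)$ does not cut the Klein quadric in a singular conic. Nor is it contained in the Klein quadric, since there are skew pairs. The two families therefore lie in the two rulings of a smooth quadric $q=0$. By Proposition~\ref{prop:boundary}, $q$ vanishes on $\wh F(\D)$ and $\wh G(\D)$. This is case (R).

Every point of $J$ lies in the side of some rectangle. Where two sides overlap, they share infinitely many lines $L'_s$. These determine the case, as well as the point $[p]$ or the ruling. The statement thus holds on the whole of $J$.

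In case (S), the wall is $\{x\,|\,\wh x\perp p\}$. In case (R), write $q(v)=\langle Av,v\rangle$ with $A$ self-adjoint on $W$, and let $\wh x_W$ be the orthogonal projection of $\wh x$ to $W$. Since $q$ vanishes on $L'_s$, we have $AL'_s=(L'_s)^\perp\cap W$. If $x\in S(G(e^{\ui s}))$, it follows that $\wh x_W\in AL'_s$, whence
\begin{equation}\label{eq:wall}
\langle A^{-1}\wh x_W,\wh x_W\rangle=0\,.
\end{equation}
This quadratic form has rank $4$ on $V$, so it does not vanish on the whole light cone. It defines a cyclide.
\end{proof}

\begin{theorem}[Proper maps]\label{thm:proper}
Let $f$ be a parametrization of a domain $\OO$ whose boundary is not contained in a finite union of cyclides. Then every proper slice regular map $g:\B\to\OO$ has the form $f\circ b$ for a real Blaschke product $b$.
\end{theorem}

\begin{proof}
If $\delta\not\equiv0$, then almost all boundary spheres of $g$ lie in finitely many walls, by Lemma~\ref{lem:X} and Proposition~\ref{prop:walls}. By Proposition~\ref{prop:boundary}, these walls contain $\partial\OO$. Hence $\delta\equiv0$ and Proposition~\ref{prop:curve} applies.
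\end{proof}

\subsection{The Rigidity Theorem}

We give to a point $x_0+x_1i\in\hh_\cc$, with $x_0,x_1\in\cc$, the coordinates $a=x_0+\ui x_1$ and $b=x_0-\ui x_1$. Up to similarity, every nondegenerate real conic that is not a circle has a complexification $\omega\mapsto\Gamma(\omega)$ as in Table~\ref{table}. Here $0<\theta<\pi/2$ and $\rho>1$.

\begin{table}[htbp]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
conic & $a$ & $b$ & $\Theta(\omega)$ & $\Delta$\\
\hline
hyperbola & $e^{\ui\theta}\omega+e^{-\ui\theta}\omega^{-1}$ & $e^{-\ui\theta}\omega+e^{\ui\theta}\omega^{-1}$ & $e^{4\ui\theta}\omega$ & disk centered at $0$ or $\infty$\\
ellipse & $\rho\omega+\rho^{-1}\omega^{-1}$ & $\rho^{-1}\omega+\rho\omega^{-1}$ & $\rho^4\omega$ & sector with vertex $0$\\
parabola & $(\omega+\ui)^2$ & $(\omega-\ui)^2$ & $\omega+4\ui$ & vertical strip or half-plane\\
\hline
\end{tabular}
\caption{The exceptional conics $\Gamma$ and the parameter domains $\Delta$.}\label{table}
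\end{table}

\begin{theorem}[Rigidity]\label{thm:rigidity}
Let $\OO\subseteq\hh$ be a domain whose boundary is not contained in the union of two hyperspheres. Then $\OO$ has at most two parametrizations up to equivalence. If it has two, then there is a conformal transformation $\Phi$ with the following properties.
\begin{enumerate}
\item $\Phi$ maps both spears into the closure of one conic $\Gamma$ from Table~\ref{table}.
\item $\Phi(\OO)=\bigcup_{\omega\in\Delta}S(\Gamma(\omega))$, where $\Delta$ is as in the table and the coordinate $a$ is injective on $\Delta$. A pole of $\Gamma$ contributes the point $\infty$.
\item The finite points of $\Phi(\partial\OO)$ lie in the union of two quadrics.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $f,g$ be inequivalent parametrizations, so that $\delta\not\equiv0$. By Lemma~\ref{lem:X} and Propositions~\ref{prop:walls} and~\ref{prop:boundary}, $\partial\OO$ lies in at most two walls. By hypothesis, case (R) occurs for at least one of them.

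\emph{Step 1: reduction to a plane.} The real null lines of $W$ form a round $2$-sphere $\Sigma$. After a conformal transformation, $\Sigma=(\rr+\rr i)\cup\{\infty\}$. The coordinates $(a,b)$ identify the complex null quadric $\mc N\subset\pp(W_\cc)$ with $\pp^1\times\pp^1$. Two points of $\mc N$ are orthogonal if, and only if, they share a coordinate. Conjugation acts as $(a,b)\mapsto(\bar b,\bar a)$.

Let $(a_F,b_F)$ and $(a_G,b_G)$ be the coordinates of $\wh F$ and $\wh G$. If $a_F(z)=a_F(z')$, then $\wh F(z)\perp\wh F(z')$, whence $z=z'$ by Lemma~\ref{lem:Q} and the injectivity of $f$. Thus $a_F$ is injective, and so is $b_F(z)=\overline{a_F(\bar z)}$. The sphere $S(F(z))$ meets $\Sigma$ exactly at the points with coordinate $a_F(z)$ or $a_F(\bar z)$. Hence $a_F(\D)=\OO\cap\Sigma$.

The same is true for $G$. Therefore $a_G=a_F\circ m$ for an automorphism $m$ of $\D$, and $b_G=b_F\circ m^*$, where $m^*(w):=\overline{m(\bar w)}$. Since $f,g$ are inequivalent, $T:=m^*\circ m^{-1}$ is not the identity. We have
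\begin{equation}\label{eq:T}
(a_G,b_G)\circ m^{-1}=(a_F,\,b_F\circ T)\,.
\end{equation}

\emph{Step 2: the curve.} The equation $q=0$ cuts on $\mc N$ a curve $\mc C$ of bidegree $(2,2)$, which contains $\wh F(\D)$ and $\wh G(\D)$. Its irreducible component containing $\wh F(\D)$ is invariant under conjugation and is not a plane section. Hence that component has bidegree $(2,2)$, so $\mc C$ is reduced and irreducible.

Let $v,u:\D\to\widetilde{\mc C}$ be the lifts of $\wh F,\wh G$ to the normalization. They are injective. Let $\iota_a,\iota_b$ be the involutions of the double covers $a,b:\widetilde{\mc C}\to\pp^1$, and set $\Theta:=\iota_b\circ\iota_a$. By~\eqref{eq:T},
\[u\circ m^{-1}=\iota_a\circ v\,,\qquad v\circ T=\Theta\circ v\,.\]
In particular, $\Delta:=u(\D)=\iota_a(v(\D))$ is determined by $f$. This determines $g$ up to equivalence and proves the first statement. Moreover, $\Delta$ is invariant under $\iota_a\Theta\iota_a=\Theta^{-1}$.

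Suppose $\widetilde{\mc C}$ has genus $1$. Then $\Theta$ is a nontrivial translation, so $T$ has no fixed point in $\D$ and $T^n(0)$ tends to $\partial\D$. But $v(T^n(0))=\Theta^n(v(0))$ returns arbitrarily close to $v(0)$, which is a contradiction.

Since $\mc C$ has arithmetic genus $1$, it therefore has exactly one singular point. This point is fixed by conjugation, so it lies in $\Sigma$, and we move it to $\infty$. The equation of $\mc C$ now has no terms in $a^2b^2$, $a^2b$ or $ab^2$, but it has a term in $a^2$. Thus $\mc C$ is a nondegenerate real conic and not a circle. After a similarity, it is one of the curves $\Gamma$ in Table~\ref{table}. A direct computation gives the listed $\Theta$. This proves {\it 1.}

\emph{Step 3: the walls.} Consider a wall of type (R). Its quadric surface cuts $\mc C$ on $\mc N$, so it is tangent to $\mc N$ at $\infty$. In other words, $A\wh\infty=\mu\wh\infty$ with $\mu\neq0$. Write $\wh x_W=y+|x|^2\wh\infty$, where $y=(1,x_0+x_1i,0)$. Then~\eqref{eq:wall} becomes
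\[\langle A^{-1}y,y\rangle=\mu^{-1}|x|^2\,,\]
which is the equation of a quadric. Furthermore, the line through $\infty$ in the other ruling lies in $\wh\infty^\perp$ and meets almost every $L'_s$. As $L'_s\cap\wh\infty^\perp$ is spanned by $\im\wh G(e^{\ui s})$, the component $G_2(e^{\ui s})$ is parallel to a fixed vector for almost every $s\in J$.

Now consider a wall of type (S). The reflection in $p^\perp$ exchanges the two null lines of the complexification of $L'_s$. It thus maps infinitely many points of $\mc C$ into $\mc C$, so it preserves $\mc C$ and fixes its singular point. Hence $p\perp\wh\infty$ and the wall is a hyperplane. Again, $G_2(e^{\ui s})$ is parallel to a fixed vector, namely the middle component of $p$. This proves {\it 3.}

\emph{Step 4: the shape of $\Delta$.} Set $\omega=re^{\ui\varphi}$. In the three rows of the table, the nonzero values of $\Gamma_2(\omega)$ are respectively parallel to
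\[(r^2-1)\cos\theta+(r^2+1)\sin\theta\,i\,,\qquad(\rho^2+1)\sin\varphi-(\rho^2-1)\cos\varphi\,i\,,\qquad\re\omega+i\,.\]
Thus almost all radial limits of $u$ lie in two circles centered at $0$, in two lines through $0$, or in two vertical lines. The harmonic measure of a simply connected domain is supported by its whole boundary. Hence $\partial\Delta$ lies in the closure of these circles or lines.

Now $\partial\Delta$ is a nondegenerate continuum, invariant under $\Theta$. In the first row, it lies in one circle and is invariant under a nontrivial rotation, so it is the whole circle. In the second row, if it contains a point of an open ray, then by connectedness it contains the part of the ray joining that point to $0$ or to $\infty$. By invariance, it contains the whole ray, so $\Delta$ is a sector. In the third row, the same argument shows that $\partial\Delta$ consists of whole vertical lines. This proves {\it 2.}
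\end{proof}

By Remark~\ref{rmk:conformal}, outside the exceptional cases every conformal automorphism of $\OO$ preserves the spear.

\section{Study of parametrizable domains}\label{sec:study}

\subsection{Exceptional domains}

We first show that both kinds of exceptions occur.

\begin{example}\label{ex:lens}
Let $\OO$ be $\B$, or a lens obtained by intersecting two balls with real centers. The classical Riemann map induces a parametrization of $\OO$ with spear $\OO\cap\rr$. A lens is conformally equivalent to a wedge, which is invariant under translations along its edge. In both cases, therefore, some conformal automorphism of $\OO$ moves the spear. By Remark~\ref{rmk:conformal}, there are inequivalent parametrizations.
\end{example}

\begin{example}\label{ex:ellipsoid}
Fix $0<\theta<\pi/2$ and $0<\kappa\leq1$. For $z\neq0$, set
\[Y(z):=\cos\theta\,(z^{-1}+\kappa z)+\sin\theta\,(\kappa z-z^{-1})\,i\,.\]
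Let $z=re^{\ui t}$, $A=r^{-1}+\kappa r$, $C=r^{-1}-\kappa r$ and $B^2=A^2\sin^2\theta+C^2\cos^2\theta$. The sphere $S(Y(z))$ consists of the points
\[\cos t\,(A\cos\theta-C\sin\theta\,i)+\sin t\,\big(\eta_1(A\sin\theta+C\cos\theta\,i)+B\eta_2\,j+B\eta_3\,k\big)\]
with $\eta_1^2+\eta_2^2+\eta_3^2=1$. If $C\neq0$, then as $t$ ranges in $[0,\pi]$ these spheres sweep exactly once the ellipsoid with semi-axes $A,|C|,B,B$ along $1,i,j,k$.

The semi-axes decrease strictly for $r\in(0,1]$ and tend to infinity as $r\to0$. Hence the spheres with $0<|z|<1$ and $\im z\geq0$ partition the exterior of the solid ellipsoid $\mc E_{\theta,\kappa}$ that corresponds to $r=1$. This ellipsoid is flat if $\kappa=1$. For $\kappa<1$ we obtain, up to similarity, every ellipsoid with semi-axes $a>b=b>c$.

Let $\OO_{\theta,\kappa}$ be the image of this exterior, including $\infty$, under $x\mapsto x/|x|^2$. The stem function $Y/Q(Y)$ induces a parametrization of $\OO_{\theta,\kappa}$. The reflection $x_1\mapsto-x_1$ preserves $\OO_{\theta,\kappa}$ but moves the spear. It therefore yields an inequivalent parametrization.
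\end{example}

\begin{corollary}\label{cor:smooth}
A bounded domain $\OO$ with $C^1$ boundary has two inequivalent parametrizations if, and only if, it is a ball or it is conformally equivalent to some $\OO_{\theta,\kappa}$ with $\kappa<1$.
\end{corollary}

\begin{proof}
The examples prove one implication. For the other, we note that $\partial\OO$ is connected, because $\OO$ is homeomorphic to $\B$.

Suppose $\partial\OO$ lies in two hyperspheres. By invariance of domain, it is the closure of a union of some of the pieces into which they cut each other. If the hyperspheres are transversal, continuity of the tangent hyperplane forces the two pieces adjacent to the edge to lie in the same hypersphere. If they are tangent or disjoint, a connected manifold cannot contain both. Thus $\partial\OO$ is a hypersphere and $\OO$ is a ball.

Otherwise, we apply Theorem~\ref{thm:rigidity}. The domain $\Phi(\OO)$ is invariant under the rotations that fix $\Sigma$ pointwise, so its boundary is transversal to $\Sigma$. Hence $\Phi(\OO)\cap\Sigma=a(\Delta)$ is a Jordan domain with $C^1$ boundary. By Carath\'eodory's theorem, $\Delta$ is neither a sector nor a strip, since $a$ would send both of its ends to $\infty$. Nor is it a half-plane, since $a(\Delta)$ would have interior angle $2\pi$ at $\infty$.

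We are thus in the first row of Table~\ref{table}. After a reflection, $\Delta=\{|\omega|<r\}$, and $r\leq1$ because $a$ is injective there. Now $r\Gamma(rz)=Y(z)$ with $\kappa=r^2$. Finally, $\kappa<1$ because $\OO$ is not dense in $\hh$.
\end{proof}

\subsection{Existence}

\begin{theorem}[Obstruction]\label{thm:obstruction}
Let $f$ be a parametrization of $\OO$. Then either $\OO$ is conformally equivalent to the complement of a segment in $\hh\cup\{\infty\}$, or $F(e^{\ui t})\notin\hh$ for a set of $t$ of positive measure. In the latter case, $\partial\OO$ contains uncountably many round $2$-spheres.
\end{theorem}

\begin{proof}
Assume $F(e^{\ui t})\in\hh$ almost everywhere. The inversion centered at $f(0)$ transforms $F$ into $H=(F-f(0))/Q(F-f(0))$. By Lemma~\ref{lem:degree}, the only pole of $H$ is a simple one at $0$, with residue $c\in\hh\setminus\{0\}$. By Lemma~\ref{lem:Q} and properness, $H$ is bounded near $\partial\D$. Thus $H-c(z+z^{-1})$ is a bounded holomorphic function with boundary values in $\hh$, whence a constant $c_0$. The spheres of $H$ fill the complement of the segment $c_0+[-2,2]c$.

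In the remaining case, each round sphere occurs as $S(F(e^{\ui t}))$ only for a null set of $t$, by Proposition~\ref{prop:boundary}. Hence uncountably many occur.
\end{proof}

\begin{corollary}
An open solid ellipsoid $\OO\subset\hh$ has a parametrization if, and only if, three of its semi-axes are equal.
\end{corollary}

\begin{proof}
If three semi-axes are equal, $\OO$ is isometric to a symmetric domain and the classical Riemann map applies.

Conversely, let $f$ be a parametrization. By Theorem~\ref{thm:obstruction}, $\partial\OO$ has a round hyperplane section. By eigenvalue interlacing, the two middle semi-axes have a common length $b$. If no three semi-axes are equal, we may assume $\OO$ to be the interior of $\mc E_{\theta,\kappa}$ with $\kappa<1$. The quadratic form of $\OO$, minus $b^{-2}|x|^2$, is a product of two linear forms. The round sections thus form two parallel families, namely the $S(Y(\omega))$ with $|\omega|=1$ and with $|\omega|=1/\kappa$.

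By Theorem~\ref{thm:obstruction} and Proposition~\ref{prop:boundary}, $F(\D)$ lies in the conic $Y(\cc\setminus\{0\})$. Hence $F=Y\circ\omega$ for an injective holomorphic function $\omega$. By Example~\ref{ex:ellipsoid}, $S(Y(\omega))\subset\OO$ if, and only if, $1<|\omega|<1/\kappa$. Since $f$ is proper, $\omega$ is an injective proper holomorphic map from $\D$ to this annulus, which is impossible.
\end{proof}

For smooth domains, the obstruction can be completed to a criterion.

\begin{definition}
Let $\OO\subset\hh$ be a bounded domain with smooth boundary. A \emph{boundary stem} of $\OO$ is a smooth map $\gamma:\partial\D\to\hh_\cc$, with $\gamma(\bar z)=\overline{\gamma(z)}$, such that $\phi_I(z)\mapsto\phi_I(\gamma(z))$ is a diffeomorphism from $\partial\B$ onto $\partial\OO$. We say that $\gamma$ satisfies the \emph{moment conditions} if every polynomial holomorphic $1$-form on $\cc^4$ has zero integral along $\gamma$.
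\end{definition}

A boundary stem is an embedding. We will use the following theorem of Wermer and of Harvey and Lawson~\cite{wermer,harveylawson}. If a smooth Jordan curve $\gamma\subset\cc^4$ satisfies the moment conditions, then there is a unique bounded irreducible analytic curve of finite area in $\cc^4\setminus\gamma$ whose boundary, in the sense of currents, is $\pm\gamma$.

\begin{theorem}[Existence]\label{thm:existence}
Let $\OO\subset\hh$ be a bounded domain with smooth boundary. If $\OO$ has a boundary stem satisfying the moment conditions, then it has a parametrization. Conversely, if a parametrization extends to a smooth diffeomorphism $\overline\B\to\overline\OO$, then $\OO$ has such a boundary stem.
\end{theorem}

\begin{proof}
For the converse, we take $\gamma=F_{|_{\partial\D}}$ and apply Cauchy's theorem.

Now let $\gamma$ be given and let $Z:R\to\cc^4$ be the normalization of the analytic curve that it bounds. By uniqueness, $R$ has an antiholomorphic involution $\sigma$ with $Z\circ\sigma=\bar Z$. For $x\notin\partial\OO$, the argument principle shows that the number of zeros of $Q(Z-x)$ on $R$ is the absolute value of the winding number of $Q(\gamma-x)$ around $0$. This number is $0$ for large $x$, whence for all $x\notin\overline\OO$.

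We claim that it is $2$ for $x\in\OO$. Take $x_1=\phi_I(\gamma(z_1))$ with $z_1\notin\rr$. The function $Q(\gamma-x_1)$ vanishes only at $z_1$ and $\bar z_1$. The differential $D$ of $x\mapsto Q(\gamma(z_1)-x)$ at $x_1$ is a real linear surjection $\hh\to\cc$, whose kernel is the tangent plane to $S(\gamma(z_1))$. By differentiating the identity $Q(\gamma-\phi_I(\gamma))=0$, we see that the velocity of $Q(\gamma-x_1)$ at $z_1$ is $-D\xi$, where $\xi$ is tangent to $\partial\OO$ but not to $S(\gamma(z_1))$. If $\nu$ is normal to $\partial\OO$, then $D\xi$ and $D\nu$ are independent over $\rr$. Thus, as $x$ crosses $\partial\OO$ at $x_1$, the loop $Q(\gamma-x)$ crosses $0$ transversally at $z_1$. By symmetry, it crosses at $\bar z_1$ with the same sign. This proves the claim.

For $x\in\partial\OO$ there are no zeros, since they would persist for nearby points outside $\overline\OO$. Hence $S(Z(y))\subset\OO$ for all $y\in R$. If $Z(y)\in\hh$, then $Q(Z-Z(y))$ has order at least two at both $y$ and $\sigma(y)$, so $\sigma(y)=y$.

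Let $M$ be obtained from $R\times\s$ by identifying $(y,I)$ with $(\sigma(y),-I)$ and by collapsing $\{y\}\times\s$ for each $y$ in the fixed set $R^\sigma$. This is a topological $4$-manifold. By the count of zeros, $[y,I]\mapsto\phi_I(Z(y))$ is a continuous bijection $M\to\OO$, whence a homeomorphism. By the generalized Schoenflies theorem~\cite{brown}, $M$ is homeomorphic to $\rr^4$.

The projection $M\to R/\sigma$ has connected fibers and paths can be lifted. Thus $R/\sigma$ is a simply connected surface with boundary $R^\sigma$, and its interior is an open disk. Consequently, $M\setminus R^\sigma$ has the homology of $\s$. By Alexander duality, the closed $1$-manifold $R^\sigma$ is nonempty and connected. The surface $R$ is the union of two copies of $R/\sigma$ glued along $R^\sigma$, so it is simply connected. It carries nonconstant bounded holomorphic functions. We can therefore identify $R$ with $\D$ and $\sigma$ with conjugation. Then $Z$ is the stem function of a parametrization of $\OO$.
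\end{proof}

We do not know whether every parametrization of a smoothly bounded domain is a diffeomorphism up to the boundary. Such a Kellogg-type theorem would make the criterion of Theorem~\ref{thm:existence} necessary without further hypotheses.

\end{document}
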